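\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{Cucker-Smale's flocking model with a weakly singular weight:\\ a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Peszek's theorem that the Cucker-Smale particle system with the weight $\psi(s)=s^{-\alpha}$, $0<\alpha<\frac12$, has a unique global solution with absolutely continuous velocity. It consists of one contraction argument and one monotone quantity, and it works for all $0<\alpha<1$.
\end{abstract}

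\section{Introduction}
Birds in a flock, vehicles in a formation and people forming an opinion all adjust their own state to that of their neighbors. A standard description of such behavior is the model of Cucker and Smale \cite{CS}. It consists of $N$ particles in $\R^d$, whose positions $x_i$ and velocities $v_i$ obey
\begin{equation}\label{cs}
\left\{
\begin{aligned}
\dot x_i&=v_i,\\
\dot v_i&=\kappa\sum_{j=1}^N(v_j-v_i)\,\psi(|x_j-x_i|).
\end{aligned}
\right.
\end{equation}
Here $\kappa>0$ is a constant, usually $1$ or $\frac1N$, and $\psi\geq0$ is the \emph{communication weight}. For a bounded Lipschitz weight, existence and uniqueness are classical; see \cite{HL} for the flocking estimates and the mean-field limit.

We are concerned with the singular weight
\begin{equation}\label{psi}
\psi(s)=s^{-\alpha}\qquad\text{for }s>0.
\end{equation}
If $\alpha\geq1$, particles that start at distinct points never meet \cite{CCMP}; versions of this fact for networks are proved in \cite{JKLS}. If $\alpha\in(0,1)$, they may collide and even stick together. For this range Peszek \cite{P1} constructed \emph{piecewise weak solutions}, whose acceleration is not required to be integrable up to a time of sticking. In \cite{P2} he proved that they are unique and that, for $\alpha<\frac12$, they belong to $W^{2,1}([0,T])$. Mucha and Peszek \cite{MP} applied this to the kinetic equation, and included a simpler proof of the uniqueness part. On the real line the system can be reduced to one of first order, which has been exploited for all $\alpha\in(0,1)$ in \cite{ZZ,CZ}. For a survey see \cite{MMPZ}.

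\subsection{Main goal: a direct proof for every integrable singularity}
The proof in \cite{P2} starts from the existence theory of \cite{P1}, which involves regularization, compactness and a study of the times of collision and sticking. To this it adds an interpolation inequality, which is the source of the restriction $\alpha<\frac12$. Our aim is to do without all of these. We use two observations instead.
\begin{enumerate}
\item The sum $\sum_{i,j}|v_j-v_i|$ decreases at a rate that dominates $\sum_i|\dot v_i|$. Hence a solution extends to the endpoint of its interval of existence, whatever the particles do on the way.
\item Particles with different initial states stay at distance at least $ct$ for small $t$. Their interaction is then a Lipschitz function of the velocity history, with the integrable constant $Ct^{-\alpha}$. Hence Picard's iteration can be started from any configuration.
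\end{enumerate}
The resulting proof covers all $\alpha\in(0,1)$. We have not found the $W^{2,1}$ regularity for $\alpha\in[\frac12,1)$ and $d\geq2$ in the literature.

Both observations have precedents. The first is a quantitative form, for symmetric weights, of a theorem of Hendrickx and Tsitsiklis on consensus systems \cite[Theorem 1(b)]{HT}. They sort scalar values and follow the sums of the $m$ smallest ones, and for $d=1$ our functional is a linear combination of those sums. Our computation needs no sorting and works directly with vectors. The lower bound $ct$, the resulting factor $t^{-\alpha}$, and the favorable sign of the interaction inside a stuck group all appear in the uniqueness proof of \cite{P2}. Here they are arranged into one estimate that yields existence as well. No result of these papers is used in the proofs.

\section{Preliminaries and notation}
Section \ref{reg} contains the first observation and Sections \ref{loc} and \ref{lemproof} the second. The theorems are deduced in Section \ref{glob}. The Appendix, which is not needed for them, recovers an estimate of \cite{P2} that is uniform in $N$.

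We write $x=(x_1,\dots,x_N)$ and $v=\dot x$, and denote the initial data by $(x^0,v^0)$. The Euclidean norm of $\R^d$ is $|\cdot|$. For $u=(u_1,\dots,u_N)\in\R^{Nd}$ we put $|u|_1:=\sum_i|u_i|$.

We set $\psi(0):=0$. The convention $\psi(0)=\infty$ of \cite{P2}, with $0\cdot\infty=0$, leads to the same solutions. Indeed, if $x\in C^1$, each time at which $x_i=x_j$ and $v_i\neq v_j$ is an isolated zero of $x_j-x_i$, so such times form a null set.

\begin{defi}\label{sol}
A \emph{solution} on $[a,b]$ is a function $x\in W^{2,1}([a,b])\subset C^1([a,b])$ that satisfies \eqref{cs} almost everywhere or, equivalently, weakly.

A \emph{piecewise weak solution} on $[0,T]$ is a function $x\in C^1([0,T])$ for which there are times $0=T_0<T_1<\dots<T_K=T$ such that $x$ is a solution on $[T_n,t]$ whenever $T_n<t<T_{n+1}$.
\end{defi}

\begin{rem}\rm
The definition in \cite{P2} asks in addition that the intermediate times $T_n$ be the times of sticking and that stuck particles stay together. It omits their mutual interaction from \eqref{cs}, but those terms then vanish anyway. So every piecewise weak solution in that sense is one in ours.
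\end{rem}

We need three elementary facts. Let $\sigma(a):=a/|a|$ for $a\in\R^d\setminus\{0\}$ and $\sigma(0):=0$. First, since $|\sigma|\leq1$,
\begin{equation}\label{mono}
(\sigma(a)-\sigma(b))\cdot(a-b)=|a|+|b|-\sigma(a)\cdot b-\sigma(b)\cdot a\geq0.
\end{equation}
Second, if $f$ is an absolutely continuous function with values in $\R^d$, then $|f|$ is absolutely continuous and
\begin{equation}\label{chain}
\frac{d}{dt}|f|=\sigma(f)\cdot\dot f\qquad\text{a.e.}
\end{equation}
Where $f\neq0$ this is the chain rule. Where $f=0$ the function $|f|$ has a minimum, so its derivative vanishes if it exists. Third, if $a_{ij}=a_{ji}$ are real numbers and $p_i,u_i\in\R^d$, then exchanging $i$ and $j$ gives
\begin{equation}\label{sym}
\sum_{i,j}a_{ij}\,p_i\cdot(u_j-u_i)=-\frac12\sum_{i,j}a_{ij}\,(p_j-p_i)\cdot(u_j-u_i).
\end{equation}

\section{Main result}
The first theorem contains Theorem 3.1 of \cite{P2}, where $\alpha<\frac12$.

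\begin{theo}\label{main}
Let $\alpha\in(0,1)$. For every $T>0$ and all $x^0,v^0\in\R^{Nd}$, system \eqref{cs} with the weight \eqref{psi} has exactly one solution $x\in W^{2,1}([0,T])$ with $x(0)=x^0$ and $v(0)=v^0$.
\end{theo}

The second contains Theorem 3.2 of \cite{P2}.

\begin{theo}\label{main2}
Let $\alpha\in(0,1)$. The solution from Theorem \ref{main} is the only piecewise weak solution with the data $(x^0,v^0)$.
\end{theo}

\subsection{Absolute continuity of the velocity}\label{reg}
We begin with a bound on the acceleration that does not depend on the length of the time interval.

\begin{prop}\label{abs}
Every solution on $[0,T]$ satisfies
\[
\int_0^T|\dot v|_1\,dt\;\leq\;\kappa\sum_{i,j}\int_0^T|v_j-v_i|\,\psi(|x_j-x_i|)\,dt\;\leq\;\frac12\sum_{i,j}|v_j^0-v_i^0|.
\]
\end{prop}

\begin{proof}
The first inequality is immediate from \eqref{cs}. For the second, put
\[
a_{ij}:=\kappa\psi(|x_j-x_i|),\qquad \Phi:=\frac12\sum_{i,k}|v_i-v_k|,\qquad p_i:=\sum_k\sigma(v_i-v_k).
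\]
By \eqref{chain}, the oddness of $\sigma$, \eqref{cs} and \eqref{sym}, for a.e.\ $t$ we have
\[
\dot\Phi=\sum_ip_i\cdot\dot v_i=-\frac12\sum_{i,j}a_{ij}\,(p_j-p_i)\cdot(v_j-v_i).
\]
For $i\neq j$,
\[
(p_j-p_i)\cdot(v_j-v_i)=\sum_k\big(\sigma(v_j-v_k)-\sigma(v_i-v_k)\big)\cdot(v_j-v_i)\geq2|v_j-v_i|,
\]
because every term is nonnegative by \eqref{mono}, and the terms $k=i$ and $k=j$ both equal $|v_j-v_i|$. Thus $\dot\Phi\leq-\sum_{i,j}a_{ij}|v_j-v_i|$. We integrate and use $\Phi(T)\geq0$.
\end{proof}

\subsection{Local existence and uniqueness}\label{loc}
In the next statement particles may share their initial position, their initial velocity, or both.

\begin{prop}\label{local}
Let $\alpha\in(0,1)$. For arbitrary data $(x^0,v^0)$ there is a solution on some interval $[0,\tau]$, $\tau>0$. Any other solution with these data agrees with it near $t=0$.
\end{prop}

Let $B_i:=\{j:(x_j^0,v_j^0)\neq(x_i^0,v_i^0)\}$. To a continuous $v:[0,\tau]\to\R^{Nd}$ we associate the position $x(t):=x^0+\int_0^tv\,ds$ and the force between initially distinct particles,
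\[
F_i[v]:=\kappa\sum_{j\in B_i}(v_j-v_i)\,\psi(|x_j-x_i|).
\]
We write $\|v\|_\tau:=\max_{[0,\tau]}|v|_1$. The only estimate we need is the following one, proved in Section \ref{lemproof}.

\begin{lem}\label{lip}
There is $c>0$ such that for all sufficiently small $\tau>0$ and all $v,w$ in the ball $X_\tau:=\{v\in C([0,\tau];\R^{Nd}):\|v-v^0\|_\tau\leq c\}$,
\[
\int_0^\tau|F[v]|_1\,dt\leq c,\qquad \int_0^\tau|F[w]-F[v]|_1\,dt\leq\frac12\|w-v\|_\tau.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{local}]
\textbf{Step 1: existence.} By Lemma \ref{lip}, the map $v\mapsto v^0+\int_0^{\,\cdot}F[v]\,ds$ is a contraction of $X_\tau$ into itself. Consider the closed, nonempty subset of $X_\tau$ defined by
\begin{equation}\label{stuck}
v_i\equiv v_j\qquad\text{whenever }j\notin B_i.
\end{equation}
The map preserves it, since for such $v$, $i$, $j$ we have $x_i\equiv x_j$ and $B_i=B_j$, hence $F_i[v]=F_j[v]$. Banach's theorem gives an absolutely continuous $v\in X_\tau$ satisfying \eqref{stuck}, $v(0)=v^0$ and $\dot v=F[v]$. The terms of \eqref{cs} missing from $F$ vanish by \eqref{stuck}, so $x$ is a solution.

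\textbf{Step 2: uniqueness.} Let $y$ be any solution with the same data, and put $w:=\dot y$ and $u:=w-v$. After decreasing $\tau$ we have $w\in X_\tau$, by continuity. Let $a_{ij}:=\kappa\psi(|y_j-y_i|)$ for $j\notin B_i$ and $a_{ij}:=0$ for $j\in B_i$, so that $a_{ij}=a_{ji}\geq0$. By \eqref{stuck}, $w_j-w_i=u_j-u_i$ for $j\notin B_i$. Therefore
\[
\dot u_i=\sum_ja_{ij}(u_j-u_i)+F_i[w]-F_i[v].
\]
We multiply by $\sigma(u_i)$ and sum over $i$. The terms with $a_{ij}$ have a nonpositive sum by \eqref{sym} and \eqref{mono}, so \eqref{chain} gives
\[
\frac{d}{dt}|u|_1\leq|F[w]-F[v]|_1\qquad\text{a.e.}
\]
As $u(0)=0$, Lemma \ref{lip} yields $\|u\|_\tau\leq\frac12\|u\|_\tau$. Hence $u=0$ and $y=x$ on $[0,\tau]$.
\end{proof}

\subsection{Proof of Lemma \ref{lip}}\label{lemproof}
For $j\in B_i$ consider $t^{-1}|x_j^0-x_i^0+t(v_j^0-v_i^0)|$. If $x_j^0\neq x_i^0$, this tends to infinity as $t\searrow0$. Otherwise it equals $|v_j^0-v_i^0|>0$. So there are $c,\tau_0>0$ such that it is at least $2c$ on $(0,\tau_0]$ for all these pairs.

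Let $\tau\leq\tau_0$ and $v\in X_\tau$. Then $v_j-v_i$ differs from $v_j^0-v_i^0$ by at most $c$, and so
\[
|x_j(t)-x_i(t)|\geq ct\qquad\text{for }j\in B_i,\ t\in(0,\tau].
\]
On $[ct,\infty)$ the weight is bounded by $(ct)^{-\alpha}$ and has Lipschitz constant $\alpha(ct)^{-1-\alpha}$. Elements of $X_\tau$ are bounded by $|v^0|_1+c$, and the positions $x,y$ associated with $v,w\in X_\tau$ satisfy $|y(t)-x(t)|_1\leq t\|w-v\|_\tau$. Consequently, with $C$ independent of $\tau$, $v$ and $w$,
\[
|F[v](t)|_1\leq Ct^{-\alpha},\qquad |F[w](t)-F[v](t)|_1\leq C\big(t^{-\alpha}+t\cdot t^{-1-\alpha}\big)\|w-v\|_\tau.
\]
Since $\alpha<1$, the integral $\int_0^\tau t^{-\alpha}dt$ tends to $0$ with $\tau$, and the lemma follows.\qed

\subsection{Global existence and uniqueness}\label{glob}
System \eqref{cs} is autonomous, so Proposition \ref{local} applies at any starting time.

\begin{proof}[Proof of Theorem \ref{main}]
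Given two solutions on $[0,T]$ with the same data, let $[0,t_0]$ be the largest interval on which their positions and velocities agree. Proposition \ref{local} at $t_0$ excludes $t_0<T$. This proves uniqueness.

Let $T^*$ be the supremum of all $T$ such that a solution exists on $[0,T]$. By Proposition \ref{local}, $T^*>0$, and by uniqueness these solutions are restrictions of one function $x$ on $[0,T^*)$. Suppose that $T^*<\infty$. Proposition \ref{abs} gives $\dot v\in L^1(0,T^*)$, so $x$ extends to a $W^{2,1}$ solution on $[0,T^*]$. Proposition \ref{local} with the data $(x(T^*),v(T^*))$ continues it beyond $T^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $x$ be the solution from Theorem \ref{main} and $y$ a piecewise weak solution with the same data. If $(y,\dot y)=(x,\dot x)$ at $T_n$, then $y=x$ on $[T_n,T_{n+1})$ by the uniqueness in Theorem \ref{main}. By continuity, $(y,\dot y)=(x,\dot x)$ at $T_{n+1}$. Induction on $n$ gives $y=x$.
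\end{proof}

\begin{rem}\rm
If $(x_i,v_i)=(x_j,v_j)$ at some time, exchanging the labels $i$ and $j$ produces a solution with the same state at that time. By uniqueness the two particles stay together from then on. Thus new groups form at most $N-1$ times, and our solution is also piecewise weak in the stricter sense of \cite{P2}.
\end{rem}

\begin{rem}\rm
Theorem \ref{main} fails for $\alpha\geq1$. If $x_1^0=x_2^0$ and $v_1^0\neq v_2^0$, a solution would satisfy $|v_2-v_1|\psi(|x_2-x_1|)\geq ct^{-\alpha}$ near $t=0$ for some $c>0$. This contradicts Proposition \ref{abs}, whose proof is valid for every $\alpha$.
\end{rem}

\section{Appendix}
The bound that Proposition \ref{abs} gives for the mean $\frac1N\int_0^T|\dot v|_1dt$ grows with $N$. For $\alpha<\frac12$ and $\kappa=\frac1N$, the argument of \cite{P2} gives a bound independent of $N$, and estimates of this kind matter for the mean-field limit \cite{MP}. We show that this information is also quickly recovered. The idea is that of \cite{P2}, and \eqref{kp} below is a form of the inequality of Ka{\l}amajska and Peszek \cite{KP} used there.

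\begin{prop}
Let $\alpha\in(0,\frac12)$, $\kappa=\frac1N$ and $|x_i^0|,|v_i^0|\leq R$ for all $i$. Put $D:=2R(1+T)$ and $L:=D^{1-2\alpha}/(1-2\alpha)$. Then
\[
V:=\frac1N\int_0^T|\dot v|_1\,dt\leq2R+2TL.
\]
\end{prop}

\begin{proof}
The function $h(a):=(|a|-R)_+^2$ is convex and $C^1$. By \eqref{sym} with $p_i=\nabla h(v_i)$, the sum $\sum_ih(v_i)$ is nonincreasing, so $|v_i|\leq R$. Hence $f:=x_j-x_i$ satisfies $|\dot f|\leq2R$ and $|f|\leq D$. With $\rho:=(|f|^2+\epsilon)^{1/2}$, $\epsilon>0$, we have a.e.
\begin{align*}
\frac{d}{dt}\big(\rho^{-2\alpha}f\cdot\dot f\big)&=\rho^{-2\alpha}\Big(|\dot f|^2-2\alpha\rho^{-2}(f\cdot\dot f)^2+f\cdot\ddot f\Big)\\
&\geq(1-2\alpha)\rho^{-2\alpha}|\dot f|^2-D^{1-2\alpha}|\ddot f|.
\end{align*}
Integrating and letting $\epsilon\searrow0$, we get
\begin{equation}\label{kp}
\int_0^T|\dot f|^2\psi(|f|)^2\,dt\leq L\Big(4R+\int_0^T|\ddot f|\,dt\Big).
\end{equation}
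By \eqref{cs}, the Cauchy--Schwarz inequality and \eqref{kp},
\[
V^2\leq\frac{T}{N^2}\sum_{i,j}\int_0^T|v_j-v_i|^2\psi(|x_j-x_i|)^2\,dt\leq TL(4R+2V).
\]
Since $V$ is finite, this implies $V\leq2R+2TL$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCMP} J.~A. Carrillo, Y.-P. Choi, P.~B. Mucha and J.~Peszek, Sharp conditions to avoid collisions in singular Cucker-Smale interactions, \emph{Nonlinear Anal. Real World Appl.} 37 (2017), 317--328.

\bibitem{CZ} Y.-P. Choi and X.~Zhang, One dimensional singular Cucker-Smale model: uniform-in-time mean-field limit and contractivity, arXiv:2006.07813.

\bibitem{CS} F.~Cucker and S.~Smale, Emergent behavior in flocks, \emph{IEEE Trans. Automat. Control} 52 (2007), 852--862.

\bibitem{HL} S.-Y. Ha and J.-G. Liu, A simple proof of the Cucker-Smale flocking dynamics and mean-field limit, \emph{Commun. Math. Sci.} 7 (2009), 297--325.

\bibitem{HT} J.~M. Hendrickx and J.~N. Tsitsiklis, Convergence of type-symmetric and cut-balanced consensus seeking systems, \emph{IEEE Trans. Automat. Control} 58 (2013), 214--218. Numbering as in the extended version, arXiv:1102.2361.

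\bibitem{JKLS} J.~Jung, H.~Kang, W.~Lim and E.~Shin, Global existence and emergent dynamics of singular Cucker-Smale model on general digraphs, arXiv:2611.22255.

\bibitem{KP} A.~Ka{\l}amajska and J.~Peszek, On some nonlinear extensions of the Gagliardo-Nirenberg inequality with applications to nonlinear eigenvalue problems, \emph{Asymptot. Anal.} 77 (2012), 169--196.

\bibitem{MMPZ} P.~Minakowski, P.~B. Mucha, J.~Peszek and E.~Zatorska, Singular Cucker-Smale dynamics, arXiv:1807.08617.

\bibitem{MP} P.~B. Mucha and J.~Peszek, The Cucker-Smale equation: singular communication weight, measure-valued solutions and weak-atomic uniqueness, \emph{Arch. Ration. Mech. Anal.} 227 (2018), 273--308; arXiv:1509.07673.

\bibitem{P1} J.~Peszek, Existence of piecewise weak solutions of a discrete Cucker-Smale's flocking model with a singular communication weight, \emph{J. Differential Equations} 257 (2014), 2900--2925.

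\bibitem{P2} J.~Peszek, Discrete Cucker-Smale flocking model with a weakly singular weight, \emph{SIAM J. Math. Anal.} 47 (2015), 3671--3686. Numbering as in arXiv:1412.6458.

\bibitem{ZZ} X.~Zhang and T.~Zhu, Complete classification of the asymptotical behavior for singular C-S model on the real line, arXiv:1909.04439.

\end{thebibliography}
\end{document}
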